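\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cBr}{\mathcal{B}^r}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cSI}{\mathcal{S}_\mathrm{I}}
\newcommand{\cSeq}{\mathcal{S}_\mathrm{eq}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\eps}{\varepsilon}
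\newcommand{\emp}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A note on the sharp smoothness threshold for quasi-static processes in translation-invariant quantum spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract.}
Consider a translation invariant quantum spin system which, in the adiabatic limit, stays in equilibrium along a path of interactions. Jak\v si\'c, Pillet and Tauber proved that its specific entropy is constant, and that such a process is incompatible with approach to equilibrium, provided the path is $C^1$ and its equilibrium states are unique and regular. We prove both statements for all continuous paths of bounded variation, without uniqueness or regularity. We then show that both fail, in every dimension, for every modulus of continuity weaker than Lipschitz. For finite range classical interactions, in dimension one or at high temperature, a continuous path of quantum interactions can drive one equilibrium state quasi-statically to another if and only if the final entropy is at least the initial one.
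\end{small}

%======================
\section{Introduction}
%======================

This note takes up the theory of quasi-static processes developed by Jak\v si\'c, Pillet and Tauber in~\cite{JPT2}, within the framework of their earlier paper~\cite{JPT1}. We keep the notation of these two works.

The main result of~\cite{JPT2} concerns a continuous path $\tau\mapsto\Psi_\tau$ of translation invariant interactions, traversed in a time $T\to\infty$. If the system follows a path $\nu_\tau$ of equilibrium states, then the specific entropy $s(\nu_\tau)$ is constant. As a consequence, $\nu_0$ cannot also relax to $\nu_1$ under the autonomous dynamics of $\Psi_1$, except in trivial cases. Three hypotheses are made: $\Psi$ is $C^1$, each $\Psi_\tau$ has a unique equilibrium state, and each pair $(\nu_\tau,\Psi_\tau)$ is regular. A pair $(\nu,\Phi)$ is \emph{regular} if, for every translation invariant state $\omega$, the specific relative entropy $s(\omega|\nu)$ exists and equals the free energy excess
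\[
f(\omega|\Phi)=\omega(E_\Phi)-s(\omega)+P(\Phi).
\]
Regularity was conjectured to be automatic~\cite{JPS}. Pettinari~\cite{Pet} has since disproved the stronger weak Gibbs conjecture, and Wesle~\cite{Wes} has found a nearest neighbor interaction whose unique equilibrium state is not regular.

We determine which of the three hypotheses are needed for these two conclusions. Uniqueness and regularity can be dropped, and $C^1$ can be weakened to bounded variation (Theorems~\ref{thm:bv} and~\ref{thm:exclusive}). This follows by refining the argument of~\cite{JPT2}, and it suggests that continuity alone might suffice.

Our main result is that it does not, and that Lipschitz continuity is the exact threshold among moduli of continuity. For any modulus $\varpi$ with $\varpi(t)/t\to\infty$ as $t\downarrow0$, there are paths of modulus $\varpi$, with unique and regular equilibrium states, which the system follows exactly in the limit $T\to\infty$ while $s(\nu_\tau)$ varies (Theorem~\ref{thm:flex}). The entropy can even rise and then return to its initial value. The endpoints of such a path can also be related by approach to equilibrium (Theorem~\ref{thm:both}).

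This dichotomy resembles Onsager's conjecture for the Euler equations~\cite{DLS,Ise}. Our construction borrows its iterative form from convex integration~\cite{DLS} and from the method of Anosov and Katok~\cite{AK}. Its combinatorial part adapts the marker method of symbolic dynamics~\cite{Hed,BLR}.

Section~\ref{sec:old} recalls earlier adiabatic theorems. Section~\ref{sec:setup} sets up the framework and states three technical propositions. The main results are stated and proved in Section~\ref{sec:main}, and Section~\ref{sec:ate} deals with approach to equilibrium. The three propositions are proved in Section~\ref{sec:proofs}. Appendix~\ref{app} lists the standard notation.

%======================
\section{Earlier adiabatic theorems}\label{sec:old}
%======================

\noindent{\bf The two-level system.} We need only the simplest case of Kato's theorem~\cite{Kato}. Let $\sX,\sY,\sZ$ be the Pauli matrices and $R_\theta=\e^{-\ii\theta\sY/2}$, so that $R_\theta\sZ R_\theta^*=\cos\theta\,\sZ+\sin\theta\,\sX$. The solution of $\ii\partial_\theta u=aR_\theta\sZ R_\theta^*u$, $u(0)=1$, satisfies
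\begin{equation}\label{eq:kato}
u(\theta)=R_\theta\e^{-\ii\theta(a\sZ-\sY/2)}=R_\theta\e^{-\ii\theta a\sZ}+O(a^{-1})
\end{equation}
as $a\to\infty$, uniformly in $\theta\in[0,\pi]$.

\medskip
\noindent{\bf Extended systems at zero or low temperature.} Gapped ground states of spin systems are treated in~\cite{BDF}, and weakly driven lattice fermions at low temperature in~\cite{GLMP}. We do not use these results.

\medskip
\noindent{\bf Translation invariant systems.} We fix $\beta=1$. A \emph{path} $\lb\nu,\Psi\rb$ is a continuous map $[0,1]\ni\tau\mapsto(\nu_\tau,\Psi_\tau)\in\cSI\times\cBr$ with $\nu_\tau\in\cSeq(\Psi_\tau)$. A regular pair $(\nu,\Phi)$ is \emph{uniquely regular} if $\cSeq(\Phi)=\{\nu\}$, and a path is uniquely regular if all its pairs are. The \emph{path adiabatic theorem} holds if, for every $\tau$,
\[
\omega^T_\tau=\nu_0\circ\alpha_{T\Psi}^{0\to\tau}
\]
converges weak$^*$ to $\nu_\tau$ as $T\to\infty$. Its \emph{entropic} version holds if $s(\omega^T_\tau|\nu_\tau)\to0$ for every $\tau$.

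\begin{thm}[{\cite[Theorem~4.7]{JPT2}}]\label{thm:jpt}
For a uniquely regular path with $\Psi\in C^1([0,1],\cBr)$, the path adiabatic theorem is equivalent to its entropic version, and also to the condition that $(\omega^T_\tau-\nu_\tau)(\partial_\tau E_{\Psi_\tau})\to0$ for a.e.\ $\tau$. It implies that $s(\nu_\tau)$ is constant.
\end{thm}

%======================
\section{Structural theory}
%======================

\subsection{Setup}\label{sec:setup}

We consider spin systems on $\zz^d$, $d\ge1$, with single spin space $\mathbb C^q$, $q\ge2$. The weak$^*$ topology on states is induced by the norm $\|\omega\|_*=\sum_{k\ge1}2^{-k}|\omega(A_k)|$, where the $A_k$ are local and dense in the unit ball of $\fA$. We use the following known facts.

\begin{enumerate}[label=(F\arabic*)]
\item \cite[Section~2.1]{JPT1} The entropy $s$ is affine and upper semicontinuous, $P$ is Lipschitz, and $f\ge0$. The set $\cSeq(\Phi)=\{\omega\in\cSI\mid f(\omega|\Phi)=0\}$ is non-empty and consists of the translation invariant KMS states of $\alpha_\Phi$. Two interactions $\Phi,\Phi'$ share an equilibrium state iff they are physically equivalent, $\Phi\sim\Phi'$, iff $\omega(E_{\Phi-\Phi'})$ is the same for all $\omega\in\cSI$.
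\item \cite[Sections~4.1 and~5.2]{JPT2}, \cite[Theorem~2.8]{JPT1} The dynamics $\alpha_\Psi^{\sigma\to\tau}$ of a piecewise continuous $\Psi$ commutes with translations and conserves $s$. For constant $\Psi$ it conserves $\omega(E_\Psi)$, $\omega\in\cSI$. If $\Psi^k\to\Psi$ uniformly in $\cBr$, then $\alpha_{\Psi^k}^{\sigma\to\tau}(A)\to\alpha_\Psi^{\sigma\to\tau}(A)$ for all $A\in\fA$. This convergence is uniform in $\tau$, because for local $A$ the $\tau$-derivatives are uniformly bounded.
\item \cite{HP}, \cite[Proposition~2.13]{JPT1} For $\nu\in\cSeq(\Phi)$ and $\omega\in\cSI$,
\[
\bar s(\omega|\nu):=\limsup_{\Lambda\uparrow\zz^d}|\Lambda|^{-1}S(\omega_\Lambda|\nu_\Lambda)\le f(\omega|\Phi).
\]
\end{enumerate}
By (F1), $f$ is jointly lower semicontinuous. Hence
\begin{equation}\label{eq:closed}
\Phi_k\to\Phi,\quad\omega_k\to\omega,\quad f(\omega_k|\Phi_k)\to0\quad\Longrightarrow\quad\omega\in\cSeq(\Phi),\quad s(\omega_k)\to s(\omega).
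\end{equation}
When $\Phi$ has a unique equilibrium state we denote it by $\nu_\Phi$. By~\eqref{eq:closed} and compactness, $\nu_\Phi$ and $s(\nu_\Phi)$ are continuous on the set of such $\Phi$.

\medskip
\noindent{\bf Norms.} Our examples will decay as fast as we please. Fix any translation invariant weight $\mathrm{wt}(X)\ge\e^{r(|X|-1)}+\operatorname{diam}X$, and let $\cB\subset\cBr$ be the Banach space with norm $\|\Phi\|=\sum_{X\ni0}\mathrm{wt}(X)\|\Phi(X)\|$. Fix also a non-decreasing function $\varpi:{]0,\infty[}\to{]0,\infty[}$ such that
\begin{equation}\label{eq:modulus}
\lim_{t\downarrow0}\varpi(t)/t=\infty,
\end{equation}
and set
\[
\|\Psi\|_\varpi=\sup_\tau\|\Psi_\tau\|+\sup_{\sigma\ne\tau}\frac{\|\Psi_\tau-\Psi_\sigma\|}{\varpi(|\tau-\sigma|)}.
\]
Condition~\eqref{eq:modulus} enters only through the following observation, obtained by treating small and large $|\tau-\sigma|$ separately:
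\begin{equation}\label{eq:interp}
\text{if $\Psi^k\to0$ uniformly, with bounded Lipschitz constants, then $\|\Psi^k\|_\varpi\to0$.}
\end{equation}

\noindent{\bf Classical interactions.} The standard basis of $\mathbb C^q$ identifies the diagonal subalgebra of $\fA$ with $C(\Omega)$, where $\Omega=\{0,\dots,q-1\}^{\zz^d}$. An interaction is \emph{classical} if all its terms are diagonal. It is \emph{rational} if, in addition, it has finite range and rational entries. A state is classical if its local density matrices are diagonal. We identify the set $\cM$ of classical states in $\cSI$ with the set of translation invariant probability measures on $\Omega$.

The dynamics of a classical interaction fixes every local diagonal unitary. By the KMS condition, its equilibrium states are invariant under conjugation by these unitaries, and hence are classical. They are therefore its translation invariant Gibbs measures~\cite[Theorem~15.39]{Geo}, and they have full support.

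Let $\cO$ be the interior, within the classical interactions in $\cB$, of the set of those having a unique equilibrium state. If $d=1$, then $\cO$ contains all classical interactions in $\cB$~\cite[Theorem~2.4]{JPT1}. For any $d$ it contains those with $\|\Phi\|_r<r$, by Dobrushin's criterion $\sum_{X\ni0}(|X|-1)\|\Phi(X)\|<1$~\cite[Section~8.1]{Geo}. For $\Phi\in\cO$ the measure $\nu_\Phi$ is ergodic, being the unique maximizer of an affine functional.

\medskip
\noindent{\bf Switches and turns.} A \emph{switch} is a local observable $V$ with the following properties: its matrix has entries $0$ and $1$, with at most one $1$ in each row and column; $V^2=0$; and $\varphi^x(V)$ commutes with $V$ and $V^*$ for all $x\ne0$. The elements $v_{11}=V^*V$, $v_{12}=V^*$, $v_{21}=V$, $v_{22}=VV^*$ are then matrix units. For $u\in\SU$ and local $A$, set
\[
U=1-v_{11}-v_{22}+\sum_{i,j}u_{ij}v_{ij},\qquad
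\gamma_u(A)=\lim_{\Lambda\uparrow\zz^d}\Big(\prod_{x\in\Lambda}\varphi^x(U)\Big)^*A\prod_{x\in\Lambda}\varphi^x(U).
\]
The factors commute, so only those whose support meets that of $A$ contribute. Thus $\gamma_u$ extends to an automorphism of $\fA$ which commutes with translations and enlarges supports by a bounded distance. It is strongly continuous in $u$, and $\gamma_u\circ\gamma_{u'}=\gamma_{u'u}$. If $u$ is diagonal, $\gamma_u$ fixes all classical states. If $u$ is antidiagonal, it acts on them through a homeomorphism of $\Omega$ commuting with translations, which we call the \emph{flip} of $V$.

We write $\sX_V$ and $\sZ_V$ for the interactions whose terms are the translates of $V+V^*$ and of $V^*V-VV^*$. Note that $\sZ_V$ is classical. The switch \emph{conserves} a finite range classical interaction $H$ if $\delta_H(V)=0$. In this case $\gamma_u$ commutes with $\alpha_H$. Moreover $\|\gamma_u(H_\Lambda(H))-H_\Lambda(H)\|=o(|\Lambda|)$, since only the factors near the boundary of $\Lambda$ fail to commute with $H_\Lambda(H)$. Hence
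\begin{equation}\label{eq:energy}
\omega\circ\gamma_u(E_H)=\omega(E_H),\qquad\omega\in\cSI.
\end{equation}
If $V$ conserves $H$, $g>0$ and $H\pm g\sZ_V\in\cO$, we call the arc
\[
\Phi_\theta=H+g(\cos\theta\,\sZ_V+\sin\theta\,\sX_V),\qquad\theta\in[0,\pi],
\]
a \emph{turn}.

\begin{prop}\label{prop:regular}
The pair $(\nu_\Phi,\Phi)$ is uniquely regular for every $\Phi\in\cO$. Along a turn, the pair $(\nu_{\Phi_0}\circ\gamma_{R_\theta},\Phi_\theta)$ is uniquely regular for every $\theta$.
\end{prop}

\begin{defn}
A Lipschitz map $\Psi:[0,1]\to\cB$ is \emph{admissible} if:
\begin{enumerate}[(1)]
\itemsep0em
\item The ranges of the interactions $\Psi_\tau$ are bounded.
\item On each of finitely many disjoint closed subintervals of ${]0,1[}$, $\Psi$ runs through a turn, with $\theta$ an increasing affine function of $\tau$. Elsewhere $\Psi_\tau\in\cO$.
\item $s(\nu_{\Psi_\tau})>s(\nu_{\Psi_0})$ for $0<\tau<1$.
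\end{enumerate}
\end{defn}

In Section~\ref{sec:ate} the process will begin with a rotation of the spins. To allow for this, fix a one-site interaction $K$, not necessarily classical, and extend every $\Psi$ to $[-1,0]$ by $\Psi_\tau(X)=\alpha_K^\tau(\Psi_0(X))$. The norm $\|\cdot\|_\varpi$ refers to the extended path. The \emph{adiabatic error} is
\[
e_T(\Psi)=\sup_{\tau\in[-1,1]}\big\|\nu_{\Psi_{-1}}\circ\alpha_{T\Psi}^{-1\to\tau}-\nu_{\Psi_\tau}\big\|_*,\qquad T\ge0.
\]
When $K=0$, nothing happens on $[-1,0]$.

\begin{prop}\label{prop:stable}
If $\Psi$ is admissible, then $e_\infty(\Psi)=\lim_{T\to\infty}e_T(\Psi)$ exists. Let $\Psi^k$ be admissible, with uniformly bounded ranges and with the same turns as $\Psi$, on the same intervals. If $\Psi^k\to\Psi$ uniformly, then $\sup_{T\ge0}|e_T(\Psi^k)-e_T(\Psi)|\to0$.
\end{prop}

The next proposition is the core of the paper. It makes the error small for large $T$ without appreciably increasing it for any $T$.

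\begin{prop}\label{prop:step}
Let $\Psi$ be admissible and $\eps>0$. There is an admissible $\Psi'$, which retains the turns of $\Psi$ and agrees with $\Psi$ near $0$ and $1$, such that
\[
\|\Psi'-\Psi\|_\varpi\le\eps,\qquad e_\infty(\Psi')\le\eps,\qquad e_T(\Psi')\le e_T(\Psi)+\eps\quad\text{for all }T\ge0.
\]
\end{prop}

\subsection{Main results}\label{sec:main}

Let $\Psi:[0,1]\to\cBr$ be continuous and of bounded variation, and let $L(\tau)$ be its variation on $[0,\tau]$. Then $L$ is continuous and $\Psi_\tau=\Theta_{L(\tau)}$ for a $1$-Lipschitz curve $\Theta$. The space $\cBr$ is an $\ell^1$-sum of finite dimensional spaces, so $\Theta$ is differentiable a.e.\ and is the integral of its derivative. Thus $\dot\Psi_\tau=\Theta'_{L(\tau)}$ is defined $\dd L$-a.e., $\|\dot\Psi_\tau\|_r\le1$, and $\dd\Psi=\dot\Psi\,\dd L$.

\begin{thm}\label{thm:bv}
Let $\Psi:[0,1]\to\cBr$ be continuous and of bounded variation, let $\nu_0\in\cSeq(\Psi_0)$, and set $\omega^T_\tau=\nu_0\circ\alpha_{T\Psi}^{0\to\tau}$. The following statements about the limit $T\to\infty$ are equivalent:
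\begin{enumerate}[label=(\roman*)]
\itemsep0em
\item For $\dd L$-a.e.\ $\tau$ there is $\rho\in\cSeq(\Psi_\tau)$ such that $\omega^T_\tau(E_{\dot\Psi_\tau})\to\rho(E_{\dot\Psi_\tau})$.
\item $\sup_\tau f(\omega^T_\tau|\Psi_\tau)\to0$.
\item For every $\tau$, all weak$^*$ limit points of $\omega^T_\tau$ belong to $\cSeq(\Psi_\tau)$.
\end{enumerate}
They imply:
\begin{enumerate}[label=(\roman*),start=4]
\itemsep0em
\item For every $\tau$, all weak$^*$ limit points of $\omega^T_\tau$ have specific entropy $s(\nu_0)$.
\item For every $\tau$ and every $\rho\in\cSeq(\Psi_\tau)$, $\bar s(\omega^T_\tau|\rho)\to0$.
\end{enumerate}
In particular, if a path $\lb\nu,\Psi\rb$ with $\Psi$ of bounded variation satisfies the path adiabatic theorem, then $s(\nu_\tau)$ is constant.
\end{thm}

\begin{proof}
Fix $T$ and $\tau$, and let $\upsilon_k=k\tau/N$. Replace $\Psi$ by the constant $\Psi_{\upsilon_k}$ on each $[\upsilon_k,\upsilon_{k+1}[$, and let $\omega_k$ be the resulting state at time $\upsilon_k$. Conservation of energy on each interval gives
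\[
\omega_N(E_{\Psi_\tau})-\nu_0(E_{\Psi_0})=\sum_{k=0}^{N-1}\int_{\upsilon_k}^{\upsilon_{k+1}}\omega_{k+1}(E_{\dot\Psi_\sigma})\,\dd L(\sigma).
\]
By (F2) and dominated convergence, the limit $N\to\infty$ yields
\[
\omega^T_\tau(E_{\Psi_\tau})-\nu_0(E_{\Psi_0})=\int_0^\tau\omega^T_\sigma(E_{\dot\Psi_\sigma})\,\dd L(\sigma).
\]
Next, let $t$ be an interior point at which both $\Theta$ and the Lipschitz function $P\circ\Theta$ are differentiable. For any $\rho\in\cSeq(\Theta_t)$, the non-negative function $t'\mapsto f(\rho|\Theta_{t'})$ vanishes at $t$, and so $\rho(E_{\Theta'_t})=-(P\circ\Theta)'(t)$. Hence, for $\dd L$-a.e.\ $\sigma$, the number $p(\sigma)=\rho(E_{\dot\Psi_\sigma})$ is the same for all $\rho\in\cSeq(\Psi_\sigma)$, and $P(\Psi_\tau)-P(\Psi_0)=-\int_0^\tau p\,\dd L$. Since $s(\omega^T_\tau)=s(\nu_0)$, we obtain the balance equation
\[
f(\omega^T_\tau|\Psi_\tau)=\int_0^\tau\big(\omega^T_\sigma(E_{\dot\Psi_\sigma})-p(\sigma)\big)\,\dd L(\sigma).
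\]
Dominated convergence now gives (i)$\Rightarrow$(ii). By~\eqref{eq:closed}, (ii) implies (iii) and (iv), and by (F3) it implies (v). If (iii) holds, then $p(\tau)$ is the only limit point of $\omega^T_\tau(E_{\dot\Psi_\tau})$ for $\dd L$-a.e.\ $\tau$, which is (i).
\end{proof}

If each $\Psi_\tau$ has a regular equilibrium state, then (v) implies (iii) by~\eqref{eq:closed}. We thus recover all of Theorem~\ref{thm:jpt}. This converse is the only implication for which we still use regularity.

Along an arbitrary continuous path, the path adiabatic theorem implies
\begin{equation}\label{eq:usc}
s(\nu_\tau)\ge s(\nu_0),
\end{equation}
because $s$ is conserved and upper semicontinuous. The next result shows that, near classical paths, there is essentially no other constraint.

\begin{thm}\label{thm:flex}
Let $\varpi$ satisfy~\eqref{eq:modulus}. Let $\Phi:[0,1]\to\cO$ be Lipschitz, with bounded ranges, and suppose that $s(\nu_{\Phi_\tau})>s(\nu_{\Phi_0})$ for $0<\tau<1$. For every $\eps>0$ there is a uniquely regular path $\lb\nu,\Psi\rb$ such that $\Psi_0=\Phi_0$, $\Psi_1=\Phi_1$, $\|\Psi-\Phi\|_\varpi\le\eps$, and
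\[
\lim_{T\to\infty}\,\sup_{\tau\in[0,1]}\|\nu_0\circ\alpha_{T\Psi}^{0\to\tau}-\nu_\tau\|_*=0.
\]
\end{thm}

\begin{proof}
Take $K=0$. Decreasing $\eps$, we may assume that $\cO$ contains every classical interaction within distance $\eps$ of some $\Phi_\tau$. Set $\eps_n=2^{-n}\eps$. Starting from $\Psi^0=\Phi$, Proposition~\ref{prop:step} produces admissible paths $\Psi^n$, each retaining the turns of the previous one, such that for all $n\ge1$ and $T\ge0$,
\begin{equation}\label{eq:iterate}
\|\Psi^n-\Psi^{n-1}\|_\varpi\le\eps_n,\qquad e_\infty(\Psi^n)\le\eps_n,\qquad e_T(\Psi^n)\le e_T(\Psi^{n-1})+\eps_n.
\end{equation}
Let $\Psi=\lim_n\Psi^n$. If $\tau$ lies in a turn of some $\Psi^n$, then $\Psi_\tau=\Psi^n_\tau$. Otherwise $\Psi_\tau$ is classical and belongs to $\cO$. By Proposition~\ref{prop:regular} and~\eqref{eq:closed}, $\nu_\tau=\nu_{\Psi_\tau}$ defines a uniquely regular path. For fixed $T$, (F2) and~\eqref{eq:closed} give
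\[
e_T(\Psi)=\lim_{k\to\infty}e_T(\Psi^k)\le e_T(\Psi^n)+\eps_n.
\]
Hence $\limsup_{T\to\infty}e_T(\Psi)\le2\eps_n$ for every $n$.
\end{proof}

As $\eps\to0$, $s(\nu_\tau)$ converges uniformly to $s(\nu_{\Phi_\tau})$. So for small $\eps$ the entropy is not constant, and it need not be monotone. The entropic path adiabatic theorem then fails, since $s(\omega^T_\tau|\nu_\tau)\to s(\nu_\tau)-s(\nu_0)$. A concave modulus of continuity either satisfies~\eqref{eq:modulus} or is $O(t)$. Theorems~\ref{thm:bv} and~\ref{thm:flex} therefore show that \emph{a concave modulus forces conservation of entropy if and only if it is Lipschitz}.

We can also decide which classical equilibrium states are connected by a quasi-static process.

\begin{cor}
Let $\Phi_0,\Phi_1$ be finite range classical interactions. Suppose that $d=1$, or that $\|\Phi_0\|_r,\|\Phi_1\|_r<r$. The following statements are equivalent:
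\begin{enumerate}[label=(\roman*)]
\itemsep0em
\item $s(\nu_{\Phi_0})\le s(\nu_{\Phi_1})$.
\item Some path from $(\nu_{\Phi_0},\Phi_0)$ to $(\nu_{\Phi_1},\Phi_1)$ satisfies the path adiabatic theorem.
\end{enumerate}
When they hold, the path can be taken uniquely regular, with $\|\Psi\|_\varpi<\infty$.
\end{cor}

\begin{proof}
Inequality~\eqref{eq:usc} gives (ii)$\Rightarrow$(i). Assume (i). If $\Phi_0\sim0$, both states are the trace and the straight segment will do. Otherwise $s(\nu_{\Phi_0})<\log q$, and we apply Theorem~\ref{thm:flex} to the broken line from $\Phi_0$ through $0$ to $\Phi_1$. To check its hypothesis, let $\Phi$ be either endpoint and $0\le t<1$. If $\Phi\sim0$, then $s(\nu_{t\Phi})=\log q$. If not, then $\nu_{t\Phi}\ne\nu_\Phi$. The variational principle then gives $t\Delta e<\Delta s<\Delta e$, where $\Delta s=s(\nu_{t\Phi})-s(\nu_\Phi)$ and $\Delta e=(\nu_{t\Phi}-\nu_\Phi)(E_\Phi)$. Hence $\Delta s>0$.
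\end{proof}

The paths we construct have arbitrarily fast spatial decay, but their ranges are not bounded. We leave open the threshold for paths of bounded range, and the extension of the corollary to arbitrary quantum endpoints.

\subsection{Adiabaticity and the approach to equilibrium}\label{sec:ate}

Let $\cS_+(\omega,\Phi)$ be the set of weak$^*$ limit points of $T^{-1}\int_0^T\omega\circ\alpha_\Phi^t\,\dd t$ as $T\to\infty$. The next theorem was proved in~\cite[Theorem~4.8]{JPT2} for uniquely regular $C^1$ paths. The variational argument in its proof also appears in~\cite{JPS}.

\begin{thm}\label{thm:exclusive}
Let $\Phi_0,\Phi_1\in\cBr$ with $\Phi_0\not\sim\Phi_1$, and let $\nu_i\in\cSeq(\Phi_i)$. The following statements cannot both hold:
\begin{enumerate}[label=(\roman*)]
\itemsep0em
\item $\nu_1\in\cS_+(\nu_0,\Phi_1)$.
\item Some path $\lb\nu,\Psi\rb$ from $(\nu_0,\Phi_0)$ to $(\nu_1,\Phi_1)$, with $\Psi$ of bounded variation, satisfies the path adiabatic theorem.
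\end{enumerate}
\end{thm}

\begin{proof}
By conservation of energy, (i) gives $\nu_0(E_{\Phi_1})=\nu_1(E_{\Phi_1})$. By Theorem~\ref{thm:bv}, (ii) gives $s(\nu_0)=s(\nu_1)$. Together they yield $f(\nu_0|\Phi_1)=0$, so $\Phi_0\sim\Phi_1$ by (F1).
\end{proof}

Here too the threshold is sharp.

\begin{thm}\label{thm:both}
Let $q=4$, $d\ge1$, and let $\varpi$ satisfy~\eqref{eq:modulus}. There is a uniquely regular path $\lb\nu,\Psi\rb$, with $\|\Psi\|_\varpi<\infty$ and $\Psi_0\not\sim\Psi_1$, which satisfies the path adiabatic theorem and for which $\cS_+(\nu_0,\Psi_1)=\{\nu_1\}$.
\end{thm}

\begin{proof}
We construct the path on $[-1,1]$, with the modulus $\varpi(\cdot/2)$. An affine change of parameter then gives the statement. Relaxation will be due to dephasing, as in Radin's generalized Ising model~\cite{Rad}.

\smallskip\noindent\emph{The model.} Write $\mathbb C^4=\mathbb C^2\otimes\mathbb C^2$. At the site $x$, let $\eta_x$ be the Pauli matrix $\sZ$ of the first factor, and $\sX_x,\sZ_x$ the Pauli matrices of the second. For $c=(c_k)_{k\ge1}$ with $c_1>0$, $c_k\ge0$ and $\sum c_k\le1/2$, set
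\[
b_x=\sum_{k\ge1}c_k\eta_{x+k\mathbf e},\qquad\mathbf e=(1,0,\dots,0).
\]
Let $\lambda(\tau)$ decrease linearly from $\lambda(0)=\sqrt2$ to $\lambda(1)=1$. Let $\Phi^c_\tau$ be the classical interaction with formal Hamiltonian
\[
-\sum_x\log\big(1+\lambda(\tau)\sZ_x\tanh b_x\big).
\]
Precisely, its term on $\{x,x+\mathbf e,\dots,x+k\mathbf e\}$ is the difference between the $x$-th summand with $b_x$ truncated after $k$ terms and the same summand with $b_x$ truncated after $k-1$ terms. This term and its $\tau$-derivative are $O(c_k)$.

Let $\nu^c_\tau$ be the measure under which the $\eta_x$ are independent uniform signs and, given $\eta$, the $\sZ_x$ are independent with means $\lambda(\tau)\tanh b_x$. Summing first over the $\sZ_x$ shows that $P(\Phi^c_\tau)=\log4$. With $h$ the binary entropy function,
\[
s(\nu^c_\tau)=\log2+\mathbb E\,h\Big(\frac{1+\lambda(\tau)\tanh b_0}2\Big)=\log4+\nu^c_\tau(E_{\Phi^c_\tau}).
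\]
So $\nu^c_\tau\in\cSeq(\Phi^c_\tau)$, and its entropy is strictly increasing in $\tau$. We choose $K$ so that $\alpha_K$ fixes the $\eta_x$ and maps $\sZ_x$ to $(\sZ_x+\sX_x)/\sqrt2$ at time $-1$.

\smallskip\noindent\emph{The path.} We choose the $c_k$ in the course of the iteration. Write $c^n=(c_1,\dots,c_n,0,\dots)$. For small $c_1\le1/3$, the path $\Psi^0=\Phi^{c^1}$ is admissible. Take $\eps_n$ as in the proof of Theorem~\ref{thm:flex}.

Suppose that $\Psi^{n-1}$ is admissible and equals $\Phi^{c^n}$ on a neighborhood of $\{0,1\}$ which meets no turn. Let $\chi$ be a Lipschitz cutoff supported in this neighborhood and equal to $1$ near $0$ and $1$. Consider
\[
\Psi^{n-1}+\chi\,\big(\Phi^{c^{n+1}}-\Phi^{c^n}\big).
\]
As $c_{n+1}\downarrow0$, this path converges to $\Psi^{n-1}$ in $\|\cdot\|_\varpi$, with fixed turns and bounded ranges. It is admissible for small $c_{n+1}$: condition~(3) holds near $0$ and $1$ by the monotonicity above, and on the remaining compact interval by continuity. By Proposition~\ref{prop:stable}, we can fix $c_{n+1}\in{]0,c_n/3]}$ so that the path and all its errors $e_T$ change by at most $\eps_n/2$. Proposition~\ref{prop:step}, applied with $\eps_n/2$, then gives $\Psi^n$ satisfying~\eqref{eq:iterate}.

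As in the proof of Theorem~\ref{thm:flex}, the limit $\Psi$ satisfies $\|\Psi\|_\varpi<\infty$ and $e_T(\Psi)\to0$, and it is uniquely regular on $[0,1]$. One-site rotations preserve unique regularity, which therefore also holds on $[-1,0]$. Moreover $\Psi_0=\Phi^c_0$ and $\Psi_1=\Phi^c_1$.

\smallskip\noindent\emph{Relaxation.} The initial state $\nu_{\Psi_{-1}}$ is diagonal and uniform in $\eta$. Given $\eta$, it is the product of the density matrices
\[
\tfrac12\big(1+(\sZ_x+\sX_x)\tanh b_x\big).
\]
Its diagonal part is $\nu^c_1=\nu_{\Psi_1}$. It is not itself classical, so $\Psi_{-1}\not\sim\Psi_1$.

The formal Hamiltonian of $\Psi_1$ is $\sum_x(\log\cosh b_x-b_x\sZ_x)$. Given $\eta$, its dynamics multiplies each off-diagonal entry of a local density matrix by $\exp(2\ii t\sum_xn_xb_x)$, where $n_x\in\{0,\pm1\}$ is finitely supported and not identically zero. By dominated convergence, it suffices to show that $\sum_xn_xb_x\ne0$ almost surely.

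Write this sum as $\sum_ya_y\eta_y$. Choose $x$ with $n_x\ne0$ and $n_{x+k\mathbf e}=0$ for all $k\ge1$. Then $|a_{x+k\mathbf e}|\ge c_k-\sum_{l>k}c_l>0$ for all $k\ge1$. These coefficients tend to zero, so for any $m$ we can select $m$ of them whose $2^m$ signed sums are distinct. Conditioning on the other signs shows that $\sum_ya_y\eta_y=0$ has probability at most $2^{-m}$.
\end{proof}

%======================
\section{Proofs of Propositions~\ref{prop:regular},~\ref{prop:stable} and~\ref{prop:step}}\label{sec:proofs}
%======================

\subsection{Proof of Proposition~\ref{prop:regular}}

Let $\Phi\in\cO$ and $\nu=\nu_\Phi$. The DLR equations show that the diagonal matrices $\nu_\Lambda$ and $\e^{-H_\Lambda(\Phi)}/\operatorname{tr}\e^{-H_\Lambda(\Phi)}$ agree up to factors $\e^{\pm2\|W_\Lambda(\Phi)\|}$. The surface energy satisfies $\|W_\Lambda(\Phi)\|=o(|\Lambda|)$, and regularity follows.

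For a turn, let $\gamma=\gamma_{R_\theta}$ and $\nu=\nu_{\Phi_0}$. We have $\fA_{\Lambda^-}\subset\gamma(\fA_\Lambda)\subset\fA_{\Lambda^+}$, where the cubes $\Lambda^\pm$ differ from $\Lambda$ by a layer of fixed width. Monotonicity of relative entropy gives $s(\omega\circ\gamma|\nu\circ\gamma)=s(\omega|\nu)$ for all $\omega\in\cSI$. The same argument, with the trace in place of $\nu$, gives $s(\omega\circ\gamma)=s(\omega)$. By~\eqref{eq:energy} and the definition of $R_\theta$, $\omega\circ\gamma(E_{\Phi_\theta})=\omega(E_{\Phi_0})$. Hence $P(\Phi_\theta)=P(\Phi_0)$ and
\[
f(\omega\circ\gamma|\Phi_\theta)=f(\omega|\Phi_0)=s(\omega\circ\gamma|\nu\circ\gamma).
\]
This proves both uniqueness and regularity.\qed

\subsection{Proof of Proposition~\ref{prop:stable}}\label{sec:stable}

We describe the dynamics on each type of interval. From now on, $\omega^T_\tau=\nu_{\Psi_{-1}}\circ\alpha_{T\Psi}^{-1\to\tau}$ and $\nu_0=\nu_{\Psi_0}$.

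\smallskip\noindent\emph{The initial rotation.} For $\omega\in\cSI$ and finite range $\Phi,\Phi'$, the expression
\[
\omega(\delta_\Phi(E_{\Phi'}))=\sum_x\omega\big(\ii[\varphi^x(E_\Phi),E_{\Phi'}]\big)
\]
is antisymmetric in $\Phi,\Phi'$. On $[-1,0]$ we have $\partial_\tau E_{\Psi_\tau}=\delta_K(E_{\Psi_\tau})$, so differentiation shows that $\omega^T_\tau(E_{\Psi_\tau}+T^{-1}E_K)$ is constant there. The pressure and the entropy are constant too. Hence
\begin{equation}\label{eq:rotation}
f(\omega^T_\tau|\Psi_\tau)\le2\|E_K\|/T,\qquad\tau\in[-1,0].
\end{equation}

\noindent\emph{Classical intervals.} Let $\ell\ge1$ bound all the ranges, and let $\cE$ be the finite dimensional space of classical interactions of range at most $\ell$. Their terms commute, so the dynamics of any $\cE$-valued path belongs to
\[
\cG=\{\alpha_H^1\mid H\in\cE\}.
\]
The map $H\mapsto\alpha_H^1$ is $2\pi$-periodic in each entry of $H$. Thus $\cG$ is a continuous image of a torus, and is compact in the strong topology. Its elements fix all classical states.

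\smallskip\noindent\emph{Turns.} Suppose that $\Psi_\tau=H+z(\tau)\sZ_V+x(\tau)\sX_V$ on $[a,b]$, where $V$ conserves $H\in\cE$. Then
\begin{equation}\label{eq:factor}
\alpha_{T\Psi}^{a\to\tau}=\alpha_H^{T(\tau-a)}\circ\gamma_{u(\tau)},\qquad\ii\partial_\tau u=T(z\sZ+x\sX)u,\quad u(a)=1.
\end{equation}
Indeed, the right-hand side and its inverse enlarge supports by a bounded distance, and the right-hand side solves the Heisenberg equation on local observables. On a turn, by~\eqref{eq:kato}, every limit point of $u(\tau)$ as $T\to\infty$ has the form $R_{\theta(\tau)}D$ with $D$ diagonal. For a classical state $m$ we have $m\circ\gamma_{R_\theta D}=m\circ\gamma_{R_\theta}$.

\smallskip
Accordingly, we define the \emph{ideal evolution} of a classical state along an admissible path as follows. The state is constant outside the turns, and it is composed with $\gamma_{R_{\theta(\tau)}}$ during a turn. A complete turn thus acts as a flip. Let $\rho_\tau$, $\tau\in[0,1]$, be the ideal evolution of $\nu_0$.

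Suppose that $T_k\to\infty$ and $\tau_k\to\tau$, and consider the evolution generated by $T_k\Psi^k$. By~\eqref{eq:rotation} and~\eqref{eq:closed}, the error on $[-1,0]$ tends to zero, and the state at time $0$ tends to $\nu_0$. If $\tau_k\ge0$, the evolution from $0$ to $\tau_k$ is a product of boundedly many factors, each in $\cG$ or of the form $\gamma_u$. Along any subsequence on which all the factors converge, the state at time $\tau_k$ tends to $\rho_\tau$. Hence
\begin{equation}\label{eq:einf}
e_{T_k}(\Psi^k)\to\sup_{\tau\in[0,1]}\|\rho_\tau-\nu_{\Psi_\tau}\|_*.
\end{equation}
The choice $\Psi^k=\Psi$ shows that $e_\infty(\Psi)$ exists and equals the right-hand side. If instead $T_k\to T<\infty$, then $e_{T_k}(\Psi^k)$ and $e_{T_k}(\Psi)$ both tend to $e_T(\Psi)$, by (F2) and~\eqref{eq:closed}. Every sequence $T_k$ has a subsequence of one of these two types, and the proposition follows.\qed

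\subsection{Proof of Proposition~\ref{prop:step}}

We will insert small loops into $\Psi$ which, for large $T$, steer the state close to equilibrium. The first lemma shows that one switch can move a classical state close to any state with the same energy and larger entropy. The second shows how to change the energy by alternating between two nearby interactions.

\begin{lem}\label{lem:switch}
Let $H$ be rational, let $\mu\in\cM$ be ergodic with full support, and let $\mu'\in\cM$ satisfy $\mu'(E_H)=\mu(E_H)$ and $s(\mu')>s(\mu)$. For every $\eps>0$ there is a switch conserving $H$ such that
\[
\big\|\mu\circ\gamma_u-|u_{11}|^2\mu-|u_{21}|^2\mu'\big\|_*\le\eps\qquad\text{for all }u\in\SU.
\]
Given an ergodic $\rho\in\cM\setminus\{\mu,\mu'\}$, we can also require that $\|\rho\circ\gamma_u-\rho\|_*\le\eps$ for all $u$.
\end{lem}

\begin{proof}
Mixing a small amount of $\mu$ into $\mu'$, we may assume that $\mu'$ has full support. Let $\kappa>0$ be smaller than $\eps/4$ and than one third of the mutual distances of $\mu,\mu',\rho$. We will choose, in this order, a small $\eta>0$, a large integer $k$ exceeding the range of $H$, a small $\delta<\kappa$, and a large integer $n$. The constants $c,C$ depend only on $H$ and $\mu'$. Distances in $\zz^d$ are taken in the sup norm.

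Let $Q_l=\{0,\dots,l-1\}^d$ and $Q=Q_n$. For a pattern $w$ on $Q$, let $\emp w\in\cM$ be the uniform measure on the translates of its periodic extension. Set
\[
\cW=\{w\mid\|\emp w-\mu\|_*<\delta\},\qquad\cW'=\{v\mid\|\emp v-\mu'\|_*<\delta\}.
\]
Under the uniform product measure, the empirical field satisfies the large deviation principle with speed $|Q|$ and rate function $\log q-s$~\cite{FO}. Periodization changes the average of each local function by $O(1/n)$ only. So for small $\delta$ and large $n$,
\begin{equation}\label{eq:count}
|\cW|\le\e^{(s(\mu)+\eta)|Q|},\qquad|\cW'|\ge\e^{(s(\mu')-\eta)|Q|}.
\end{equation}

\noindent\emph{Markers.} The marker set of $\zeta\in\Omega$ is $M(\zeta)=\{x\mid\zeta=0\text{ on }x+Q_{4k}\}$. A \emph{cell} is a translate of $Q_{2k}$ by an element of $2k\zz^d$ that is contained in $Q$. For $w\in\cW$, let $F(w)\subset Q$ consist of
\begin{itemize}
\itemsep0em
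\item the sites within distance $4k$ of the complement of $Q$;
\item the sites within distance $4k$ of a cell on which $w$ vanishes;
\item one site with $w\ne0$ in each of the other cells.
\end{itemize}
A translate of $Q_{4k}$ that lies in $Q$ contains a cell. Hence every translate of $Q_{4k}$ either meets $Q$ only inside $F(w)$, or contains a site of $F(w)$ where $w\ne0$. It follows that, in any configuration, replacing $w$ by a pattern that agrees with it on $F(w)$ leaves the marker set unchanged.

A cell on which $w$ vanishes contains at least $k^d$ translates of $Q_k$, so
\[
\frac{|F(w)|}{|Q|}\le\frac{8dk}n+10^d\,\emp w(\zeta=0\text{ on }Q_k)+(2k)^{-d}.
\]
Since $\mu$ is ergodic with full support, it gives no mass to the zero configuration, and so $\mu(\zeta=0\text{ on }Q_k)\to0$ as $k\to\infty$. We choose $k,\delta,n$ so that $|F(w)|\le\eta|Q|$ for all $w\in\cW$.

\smallskip\noindent\emph{An energy preserving code.} Consider all the changes of $H$-energy caused by modifying a configuration at finitely many sites. They form a group, since modifications can be reversed and can be placed far apart. As $H$ is rational, this group is $g_0\zz$ for some $g_0\ge0$. If $g_0>0$, there are two patterns $p_0,p_1$ on a fixed cube such that replacing $p_0$ by $p_1$ raises the energy by $g_0$, whatever the surrounding configuration. Since $\mu'$ has full support, every $v\in\cW'$ contains at least $c|Q|$ disjoint occurrences of $p_0$, and likewise of $p_1$.

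Fix $w\in\cW$. Given $v\in\cW'$, let $v_1$ be equal to $w$ on $F(w)$ and to $v$ elsewhere. The patterns $v_1$ and $w$ agree near the boundary of $Q$. Replacing $w$ by $v_1$ therefore changes the energy by
\[
\Delta=|Q|\,(\emp{v_1}-\emp w)(E_H)\in g_0\zz,
\]
whatever the surrounding configuration. Since $\mu(E_H)=\mu'(E_H)$, we have $|\Delta|\le C\eta|Q|$ for small $\delta$. At least $(c-\eta)|Q|$ of the above occurrences of each $p_i$ avoid $F(w)$. So if $\Delta\ne0$ and $\eta$ is small, we can cancel $\Delta$ by changing $|\Delta|/g_0$ of them into the other pattern.

The resulting pattern $v_2$ agrees with $w$ on $F(w)$, has the same energy as $w$, and differs from $v$ at no more than $C\eta|Q|$ sites. For small $\eta$ and $\delta$ it satisfies $\|\emp{v_2}-\mu'\|_*<\kappa$. Each $v_2$ arises from at most $\e^{h(\eta)|Q|}$ patterns $v$, where $h(\eta)\to0$ as $\eta\to0$. If $2\eta+h(\eta)<s(\mu')-s(\mu)$, then~\eqref{eq:count} shows that each $w$ has more than $|\cW|$ candidates $v_2$.

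Choosing one at a time, we obtain an injection $w\mapsto w'$ on $\cW$ such that $\|\emp{w'}-\mu'\|_*<\kappa$, and such that replacing $w$ by $w'$ preserves both the energy and the marker set. By the choice of $\kappa$, no $w'$ belongs to $\cW$.

\smallskip\noindent\emph{The switch.} For $x\ne0$, the set $\{M=M+x\}$ is closed, translation invariant, and not all of $\Omega$. It is therefore $\mu$-null, so translations act almost surely freely on marker sets. By the Rokhlin lemma for $\zz^d$-actions~\cite{Con,KW}, there is an event depending only on $M$ whose translates by $Q$ are disjoint and have total $\mu$-measure greater than $1-\kappa$. Approximate it by an event $B'$ depending on finitely many coordinates of $M$, and remove from $B'$ its translates by the non-zero elements of $Q-Q$. We obtain a local event $B$, depending only on $M$, with $|Q|\mu(B)>1-\kappa$, which is disjoint from all these translates of itself.

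Call $x+Q$ a \emph{block} of $\zeta$ if $\zeta$, viewed from $x$, belongs to $B$. The blocks of any configuration are disjoint. Define
\[
V=1_B\sum_{w\in\cW}|w'\rangle\langle w|.
\]
Because markers are preserved, $1_B$ commutes with every translate of the sum. If $x\ne0$ and $x+Q$ meets $Q$, all products of $\varphi^x(V)$ with $V$ or $V^*$ vanish. If $x+Q$ does not meet $Q$, these operators commute. Also $V^2=0$ and $\delta_H(V)=0$. So $V$ is a switch conserving $H$.

\smallskip\noindent\emph{Estimates.} Let $\lambda\in\cM$ be ergodic, let $\phi$ be a local function with $\lambda(\phi)=0$, and let $\phi_l$ be the average of its translates over $Q_l$. Then $|\emp{\zeta_Q}(\phi)|\le|Q|^{-1}\sum_{x\in Q}|\varphi^x(\phi_l)(\zeta)|+O(l/n)$. Since the translates of $B$ by $-Q$ are disjoint,
\[
|Q|\int_B|\emp{\zeta_Q}(\phi)|\,\dd\lambda\le\lambda(|\phi_l|)+O(l/n).
\]
By the mean ergodic theorem, the left-hand side tends to zero as $n\to\infty$. Thus, under $\lambda$, the blocks whose empirical measure lies outside a given neighborhood of $\lambda$ cover the origin with probability $o(1)$.

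The state $\lambda\circ\gamma_u$ is obtained by sampling $\zeta$ from $\lambda$ and applying $u$ in the span of $|w\rangle,|w'\rangle$ on each block that carries some $w\in\cW$ or its partner $w'$. Under $\rho$, such blocks meet a given finite set with probability $o(1)$. Hence $\|\rho\circ\gamma_u-\rho\|_*=o(1)$, uniformly in $u$.

Under $\mu$, the support of a local observable $A$ lies inside a block carrying some $w\in\cW$ with probability at least $1-\kappa-o(1)$. Given $w$, its position in that block is uniformly distributed. The block is put in the state $u_{11}|w\rangle+u_{21}|w'\rangle$. Since $\|\emp w-\emp{w'}\|_*\ge\kappa$, the two patterns differ at more than $|\operatorname{supp}A|$ sites when $n$ is large, and the cross terms vanish. The conditional expectation of $A$ is therefore $|u_{11}|^2\emp w(A)+|u_{21}|^2\emp{w'}(A)+o(1)$. It follows that
\[
\big\|\mu\circ\gamma_u-|u_{11}|^2\mu-|u_{21}|^2\mu'\big\|_*\le3\kappa+o(1),
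\]
uniformly in $u$.
\end{proof}

Let $\cE$ be as in Section~\ref{sec:stable}. For $m\in\cM$, let $\hat m\in\cE^*$ be the functional $H\mapsto m(E_H)$. These functionals form a convex set $\hat\cM$. Its dimension is at least two, because under product measures the probabilities of one zero and of two adjacent zeros trace out a parabola.

Call $m$ \emph{interior} if $\hat m$ lies in the relative interior of $\hat\cM$. Every $\nu_\Phi$ with $\Phi\in\cO$ is interior. Otherwise $\nu_\Phi$ would minimize a non-constant functional $m\mapsto m(E_D)$, $D\in\cE$, on $\cM$. It would then belong to $\cSeq(\Phi+D)$, contrary to (F1).

\begin{lem}\label{lem:zigzag}
Let $m,m'$ be interior and $0<\delta<1$. For every $H$ in a dense subset of $\cE$ and all large $n$, there are rational $H_\pm\in\cE$ with $\|H_\pm-H\|=O(1/n)$, and states $m=m_0,m_1,\dots,m_{2n}=m'$, such that:
\begin{enumerate}[(1)]
\itemsep0em
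\item Each $m_j$ has the form $(1-\delta)m''+\delta\lambda$, with $m''$ on the segment $[m,m']$ and $\lambda\in\cM$.
\item $m_j-m_{j-1}$ vanishes on $E_{H_+}$ for odd $j$, and on $E_{H_-}$ for even $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v=\hat m'-\hat m$. If $v=0$, take any rational $H_\pm$ close to $H$, and $m_j=m'$ for $j\ge1$. Otherwise, let $H$ satisfy $v(H)\ne0$. Since $\dim\hat\cM\ge2$, there is $\xi\ne0$ parallel to $\hat\cM$ with $\xi(H)=0$. Take it so small that $\hat m+\xi/\delta$ and $\hat m'+\xi/\delta$ lie in $\hat\cM$. Every point of the parallelogram $\hat m+[0,1]v+[0,1]\xi$ then comes from a state of the form~(1).

The function $\psi(H')=\xi(H')/v(H')$ vanishes at $H$ and has non-zero differential there. So there are rational $H_\pm$ within $O(1/n)$ of $H$ with $\psi(H_+)\le-1/n$ and $\psi(H_-)\ge1/n$. Set $b=[n(\psi(H_-)-\psi(H_+))]^{-1}\le1$. Starting from $\hat m$, alternate the steps
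\[
b\,(\xi-\psi(H_+)v)\qquad\text{and}\qquad-b\,(\xi-\psi(H_-)v).
\]
They vanish on $H_+$ and $H_-$ respectively, both have a positive $v$-component, and their sum is $v/n$. The walk therefore stays in the parallelogram and reaches $\hat m'$ after $2n$ steps. We lift its points to states, with $m_0=m$ and $m_{2n}=m'$.
\end{proof}

We turn to the proof of Proposition~\ref{prop:step}. It suffices to obtain its three bounds with $4\eps$ in place of $\eps$. Write $s_0=s(\nu_0)$. Admissibility gives $s_0<\log q$, so $\Psi_0\not\sim0$.

Suppose that an admissible path is constant, with rational values $H_1,\dots,H_N$, on disjoint intervals $J_1<\dots<J_N$, which we call \emph{plateaus}. Suppose also that $J_1$ precedes all turns. Given $m_1,\dots,m_N\in\cM$, set $m_0=\nu_0$ and let $m_j^-$ be the ideal evolution of $m_{j-1}$ from $J_{j-1}$ to $J_j$, with $m_1^-=\nu_0$. We call $(m_j)$ an \emph{itinerary} if
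\[
m_j(E_{H_j})=m_j^-(E_{H_j}),\qquad j=1,\dots,N.
\]
Its \emph{states at time $\tau$} are $m_j^-$ and $m_j$ if $\tau\in J_j$. At other times its state is the ideal evolution of the most recent $m_j$. Its \emph{deviation} is the supremum over $\tau\in[0,1]$ of the distances from these states to the equilibrium state at time $\tau$. The deviation is a continuous function of $(m_1,\dots,m_N)$.

\medskip\noindent{\bf Step 1: An itinerary close to equilibrium.} We construct an admissible $\tilde\Psi$, with the same turns as $\Psi$, equal to $\Psi$ near $0$ and $1$, and $\cE$-valued outside the turns, such that
\begin{equation}\label{eq:tilde}
\|\tilde\Psi-\Psi\|_\varpi\le\eps,\qquad\sup_{T\ge0}|e_T(\tilde\Psi)-e_T(\Psi)|\le\eps.
\end{equation}
It will carry an itinerary of deviation less than $\eps$, with $s(m_j)>s_0$ for all $j\ge1$.

Choose a fine grid $0<\sigma_0<\dots<\sigma_I<1$ in the complement of the turns, with at least two points in each component. For small $h$, replace $\Psi$ on $[\sigma_i-h,\sigma_i+h]$ by a constant $H^{(i)}\in\cE$ within distance $h$ of $\Psi_{\sigma_i}$, and interpolate linearly on the two adjacent intervals of length $h$. Whatever the $H^{(i)}$, this change is $O(h)$ and its Lipschitz constant is bounded as $h\to0$.

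The first of these intervals is $J_1$. Since $\dim\hat\cM\ge2$, the elements of $\cE$ equivalent to a multiple of $\Psi_0$ form a proper subspace. We take $H_1=H^{(0)}$ rational and outside this subspace. We claim that some $\lambda\in\cM$ satisfies $\lambda(E_{H_1})=\nu_0(E_{H_1})$ and $s(\lambda)>s_0$. Indeed, $\nu_0(E_{H_1})$ is interior to the domain of the concave function
\[
y\mapsto\max\{s(m)\mid m\in\cM,\ m(E_{H_1})=y\},
\]
which thus has a supporting line there, of some slope $a$. If its value there were $s_0$, then $\nu_0\in\cSeq(aH_1)$ and $\Psi_0\sim aH_1$, which we have excluded. Set $m_1=(1-t)\nu_0+t\lambda$ with small $t>0$. This state is interior and $s(m_1)>s_0$.

We treat $\sigma_1,\dots,\sigma_I$ in order. Let $m$ be the state arriving at $\sigma_i$. Let $m'=\nu_{\Psi_a}$ if $\sigma_i$ is the last grid point before a turn $[a,b]$, and $m'=\nu_{\Psi_{\sigma_i}}$ otherwise. By Proposition~\ref{prop:regular}, the ideal evolution carries $\nu_{\Psi_a}$ through the equilibrium states of the turn to $\nu_{\Psi_b}$. So $m$ and $m'$ are always interior, have entropy greater than $s_0$, and are close to $\nu_{\Psi_{\sigma_i}}$.

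Apply Lemma~\ref{lem:zigzag}, with $H^{(i)}$ in its dense set. Take $\delta$ so small that all the intermediate states have entropy greater than $s_0$ and are close to $\nu_{\Psi_{\sigma_i}}$. Replace the constant $H^{(i)}$ by a piecewise linear path from $H^{(i)}$ to itself, made of $4n+1$ pieces of equal duration, with $2n$ plateaus alternately at $H_+$ and $H_-$. This change is $O(1/n)$, and for fixed $h$ its Lipschitz constant is bounded as $n\to\infty$.

We choose first the grid, then $h$, then $t$ and the $\delta$'s, and finally $n$. The deviation can thus be made less than $\eps$, and~\eqref{eq:tilde} follows from~\eqref{eq:interp} and Proposition~\ref{prop:stable}. Admissibility is preserved because the changes are small and confined to a compact subset of ${]0,1[}$.

\medskip\noindent{\bf Step 2: An ergodic itinerary.} Let $\cM_0$ be the set of ergodic measures with full support and entropy $s_0$. It contains $\nu_0$ and is invariant under flips. In particular it contains the value $\rho_j$ taken on $J_j$ by the ideal evolution $\rho_\tau$ of $\nu_0$.

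By induction on $j$, we construct itineraries $(\mu^n_j)$ in $\cM_0$ with $\mu^n_j\to m_j$ as $n\to\infty$. Suppose this done up to $j-1$. The $H_j$-energy of the incoming state $(\mu^n_j)^-$ then tends to $m_j(E_{H_j})$. Mixing $m_j$ with a vanishing proportion of a state of maximal or minimal $H_j$-energy, we obtain $\lambda^n_j\to m_j$ with exactly the incoming energy. For large $n$, $s(\lambda^n_j)>s_0$. Lemma~\ref{lem:switch} provides a flip that maps $(\mu^n_j)^-$ to a measure $\mu^n_j\in\cM_0$ within $1/n$ of $\lambda^n_j$. By~\eqref{eq:energy}, this flip preserves the $H_j$-energy, which completes the induction.

We have $m_j\ne\rho_j$, since their entropies differ. Fix $n$ so large that the itinerary $\mu_j=\mu^n_j$ has deviation less than $\eps$ and satisfies $\mu_j\ne\rho_j$ for all $j$. Flips are injective, so also $\mu_j^-\ne\rho_j$ for $j\ge2$.

\medskip\noindent{\bf Step 3: Choice of the switches.} Apply Lemma~\ref{lem:switch} again, with $\mu=\mu_j^-$ and $\mu'=(1-t)\mu_j+t\lambda^n_j$ for small $t>0$. For any $\eps_j>0$ we obtain a switch $V_j$ conserving $H_j$ whose automorphisms $\gamma^j_u$ satisfy, for all $u\in\SU$,
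\begin{align}
\big\|\mu_j^-\circ\gamma^j_u-|u_{11}|^2\mu_j^--|u_{21}|^2\mu_j\big\|_*&\le\eps_j\qquad(j\ge1),\label{eq:move}\\
\big\|\rho_j\circ\gamma^j_u-\rho_j\big\|_*&\le\eps_j\qquad(j\ge2).\label{eq:stay}
\end{align}

Call a \emph{history} any composition, in chronological order up to some time $\tau$, of the following factors: an element of $\cG$ for each interval between plateaus and turns; an element of $\cG$ followed by some $\gamma_u$ for each turn of $\Psi$; and an element of $\cG$ followed by some $\gamma^j_{u_j}$ for each plateau $J_j$.

We choose the switches in the order $V_N,\dots,V_1$. The parts of all histories that come after $J_j$ form a strongly compact set of automorphisms, which does not depend on $V_1,\dots,V_j$. This set acts equicontinuously on states. We can therefore take $\eps_j$ so small that its elements map any two states at distance at most $\eps_j$ to states at distance at most $\eps/N$.

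By convexity of $\|\cdot\|_*$, the approximations~\eqref{eq:move} and~\eqref{eq:stay} extend to mixtures of $\mu_j^-$ and $\rho_j$. By telescoping, using them at each plateau of a history changes the final state by at most $\eps$.

\medskip\noindent{\bf Step 4: Insertion of the loops.} Let $(z_j(\tau),x_j(\tau))$, $\tau\in J_j$, describe the following loop in three equal stages, each at constant speed. It goes straight from $(0,0)$ to $(1,0)$, along the upper unit half-circle to $(-1,0)$, and straight back to $(0,0)$. For $g>0$, set
\[
g_1=g^2,\qquad g_2=\dots=g_N=g.
\]
Let $\Psi^g$ equal $\tilde\Psi$ outside the plateaus, and
\[
\Psi^g_\tau=H_j+g_j\big(z_j(\tau)\sZ_{V_j}+x_j(\tau)\sX_{V_j}\big),\qquad\tau\in J_j.
\]
As $g\to0$, we have $\|\Psi^g-\tilde\Psi\|_\varpi\to0$. For small $g$ the path $\Psi^g$ is admissible, and by~\eqref{eq:closed} its equilibrium states converge uniformly to those of $\tilde\Psi$.

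The first loop is the weakest, so it is the last to become effective as $T$ grows. This will prevent the state from entering the new itinerary before the other loops can carry it along. We claim that
\begin{equation}\label{eq:claim}
\limsup_{g\to0}\,\sup_{T\ge0}\big(e_T(\Psi^g)-e_T(\tilde\Psi)\big)\le2\eps.
\end{equation}
It suffices to consider sequences of triples $(g,T,\tau)$ with $g\to0$, and we may pass to subsequences. If $T$ stays bounded, the difference of the errors tends to zero by (F2). So let $T\to\infty$. By~\eqref{eq:rotation}, the error on $[-1,0]$ tends to zero and the state at time $0$ tends to $\nu_0$.

For $\tau\ge0$, formula~\eqref{eq:factor} shows that the evolution from $0$ to $\tau$ is a history. By compactness we may assume that $\tau$ and all the factors converge, and we keep the names $\tau$ and $u_j$ for the limits. Outside the plateaus, the limiting factors act on classical states as the ideal evolution. Let $\omega$ be the limiting state. There are two cases.

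\emph{(a) $Tg$ stays bounded.} Then $Tg_1\to0$, so $u_1=1$. Using~\eqref{eq:stay} at all later plateaus, we get $\|\omega-\rho_\tau\|_*\le\eps$.

\emph{(b) $Tg\to\infty$.} The straight stages of a loop contribute diagonal matrices. By~\eqref{eq:kato}, $u_j$ is therefore antidiagonal for every completed loop with $j\ge2$. The approximation~\eqref{eq:move} at $J_1$ produces $p\rho_1+(1-p)\mu_1$, where $p=|(u_1)_{11}|^2$. At each later completed loop, \eqref{eq:move} and~\eqref{eq:stay} replace $p\rho_j+(1-p)\mu_j^-$ by $p\rho_j+(1-p)\mu_j$. A loop in progress yields a mixture of $\rho_j$, $\mu_j^-$ and $\mu_j$.

In both cases $\omega$ is within $\eps$ of a convex combination of $\rho_\tau$ and the states of the itinerary $(\mu_j)$ at time $\tau$. By~\eqref{eq:einf} and Step~2,
\[
\|\omega-\nu_{\tilde\Psi_\tau}\|_*\le\eps+\max\{e_\infty(\tilde\Psi),\eps\}.
\]
Since $e_T(\tilde\Psi)\to e_\infty(\tilde\Psi)$, this proves~\eqref{eq:claim}.

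Finally, fix $g$ and let $T\to\infty$. The argument of case~(b) applies, and now $u_1$ is also antidiagonal once the first loop is completed. Every limiting state at time $\tau$ is thus within $\eps$ of a convex combination of the states of the itinerary alone, and hence within $2\eps$ of $\nu_{\tilde\Psi_\tau}$. So $e_\infty(\Psi^g)\le3\eps$ for small $g$. Together with~\eqref{eq:tilde} and~\eqref{eq:claim}, this shows that $\Psi'=\Psi^g$ satisfies the three bounds with $4\eps$ when $g$ is small enough.\qed

\appendix
\section{Glossary of terms}\label{app}

See~\cite{JPT1,JPT2} for details.
\begin{itemize}
\itemsep0em
\item $\fA$, $\fA_X$: the spin algebra of $\zz^d$ and of a finite set $X$. The translations are $\varphi^x$, and $\Lambda$ denotes a centered cube.
\item $\cSI$: the translation invariant states. $\omega_\Lambda$ is the density matrix of $\omega$ on $\fA_\Lambda$.
\item $\cBr$, $r>0$: the translation invariant families $\Phi(X)=\Phi(X)^*\in\fA_X$ with finite norm $\|\Phi\|_r=\sum_{X\ni0}\e^{r(|X|-1)}\|\Phi(X)\|$. The range of $\Phi$ is $\sup\{\operatorname{diam}X\mid\Phi(X)\ne0\}$.
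\item $H_\Lambda(\Phi)=\sum_{X\subset\Lambda}\Phi(X)$ and $E_\Phi=\sum_{X\ni0}\Phi(X)/|X|$. The surface energy $W_\Lambda(\Phi)$ is the sum of the $\Phi(X)$ with $X$ meeting both $\Lambda$ and its complement.
\item $s(\omega)$, $s(\omega|\nu)$, $P(\Phi)$: the limits per site of the von Neumann entropy $S(\omega_\Lambda)$, of the relative entropy $S(\omega_\Lambda|\nu_\Lambda)$, and of $\log\operatorname{tr}\e^{-H_\Lambda(\Phi)}$.
\item $\delta_\Phi(A)=\sum_X\ii[\Phi(X),A]$: the generator of the dynamics $\alpha^t_\Phi$.
\item $\alpha_\Psi^{\sigma\to\tau}$: the dynamics of a time-dependent interaction. It satisfies $\alpha_\Psi^{\sigma\to\sigma}=\mathrm{Id}$ and $\partial_\tau\alpha_\Psi^{\sigma\to\tau}=\alpha_\Psi^{\sigma\to\tau}\circ\delta_{\Psi_\tau}$ on local observables.
\end{itemize}

\end{document}
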